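\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
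\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lin}{Lin}

\begin{document}

\title[Reverse approximation of parameterized BV-solutions]{Reverse approximation of all parameterized BV-solutions\\ of semilinear rate-independent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the converse of the vanishing viscosity theorem for semilinear rate-independent systems with nonconvex energy in Hilbert spaces. Every parameterized BV-solution, whatever its jumps, is a limit of exact viscous solutions whose loads carry a vanishing smooth perturbation. For a load in $H^1$ and an energy with locally Lipschitz second derivative, the perturbation tends to zero strongly in $H^1$. For discontinuous loads we characterize in the same way the solutions of Knees and Zanini and the relaxed solutions of Andreia and Meyer. It follows that viscous optimal control problems converge to the rate-independent one without any regularity assumption on optimal states, and that the solution set is connected. The proof uses a new estimate, by which every solution has finite length in the energy space.
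\end{abstract}

\keywords{rate-independent system; parameterized BV-solution; vanishing viscosity; reverse approximation; discontinuous load; optimal control.}
\subjclass[2020]{Primary: 49J40, 49J45; Secondary: 34G25, 47J35, 74C05.}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This paper determines which evolutions of the rate-independent system
\begin{equation}\label{ris}
0\in\partial\cR(\dot z(t))+\D\cI(z(t))-\ell(t),\qquad z(0)=z_0,\quad t\in[0,T],
\end{equation}
can be obtained for $\eps\to0$ from the viscous system
\begin{equation}\label{visc}
0\in\partial\cR(\dot z(t))+\eps\bV\dot z(t)+\D\cI(z(t))-\ell(t),\qquad z(0)=z_0.
\end{equation}
Here $\cR$ is convex and positively one-homogeneous, the energy $\cI$ is nonconvex, and the load $\ell$ has bounded variation. We use the semilinear setting of \cite{MZ14,KT18,KZ21}, with spaces $\cZ\Subset\cV\subset\cX$ attached to the energy, the viscosity and the dissipation, respectively.

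After a reparameterization by arc length, solutions of \eqref{visc} converge along subsequences to parameterized balanced viscosity solutions (BV-solutions) of \eqref{ris}. See \cite{EM06,MRS12,MRS16} for regular loads and Knees and Zanini \cite{KZ21} for discontinuous ones. BV-solutions are defined by conditions that all such limits satisfy. They are in general not unique, and some of them are not limits of \eqref{visc} for the given load. One therefore has to ask whether the definition admits evolutions that have no viscous origin. In optimal control the question cannot be avoided. An optimal state is selected among \emph{all} BV-solutions \cite{KT18}, so the viscous control problems might converge to a wrong minimal value.

Our main result, Theorem \ref{thm.main}, shows that the definition is exact. For $\ell\in H^1((0,T);\cV^*)$ and locally Lipschitz $\D^2\cI$ it reads as follows:
\begin{quote}
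\emph{A curve is a parameterized BV-solution for $\ell$ if and only if it is the limit of the reparameterized solutions of \eqref{visc} for loads $\ell_\eps$ that converge to $\ell$ strongly in $H^1((0,T);\cV^*)$.}
\end{quote}
The solution may have infinitely many jumps and a Cantor part, and it may follow unstable branches. For $\ell\in BV([0,T];\cV^*)$, and with only the assumptions of \cite{KZ21} on the energy, the same equivalence holds for uniform convergence of loads with bounded variations. If $\ell$ has no Cantor part, it holds with $\ell_\eps-\ell\to0$ in $W^{1,1}$. If the loads are only required to be bounded in $BV$ and to converge in $L^1$, one obtains exactly the relaxed solutions of \cite{AM23}. Two consequences are the connectedness of the solution set (Proposition \ref{prop.conn}) and the convergence of minimal values and minimizers of viscous control problems (Theorem \ref{thm.oc}).

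The proof has three steps. First, we show that every solution has finite length in $\cZ$ (Theorem \ref{thm.reg}). Such bounds are usually derived for approximations and inherited by their limits \cite{MZ14,MRS16}. For arbitrary solutions the bound was left open in \cite[Section 5]{KZ21}. We derive it directly from the energy identity. Second, we run through the given curve with a speed that is the sum of the speed dictated by the viscous law and a large bounded speed (Proposition \ref{prop.clock}). One formula thereby covers all jumps at once. The resulting function solves \eqref{visc}, for a slightly changed load, up to a residual of size $o(\eps)$ in $L^2$. Third, we remove the residual by a feedback force (Proposition \ref{prop.corr}). The stability constant of the feedback system depends on the length of the curve but not on its speed. For this reason the force is small in $H^1$, although the velocities are of order $1/\eps$ in the jumps.

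The closest earlier work is that of Knees, Meyer and Sievers \cite{KMS}. They prove convergence of viscous control problems in finite dimensions, under an additional regularity assumption on an optimal solution. We take from them the idea of convexifying the energy by a penalty centered at the state to be approximated. Andreia and Meyer \cite[Section 1]{AM23} record that reverse approximation was known only under very restrictive assumptions, and that removing these seemed to require controls in $BV$. Theorem \ref{thm.main} shows that $H^1$ suffices. Viscous approximation of such control problems is also the topic of the thesis \cite{And25}, whose full text was not available to us for comparison. We know of no earlier result that covers arbitrary solutions with jumps. Recovery sequences of another kind are built in \cite{BP16,BR17}: these are finite-dimensional curves with a small defect in the viscous energy balance, not solutions of a viscous equation with a nearby load. For energetic solutions, reverse approximation by approximate incremental minimizers is due to Mielke and Rindler \cite{MR09}. Our stability estimate is modeled on the uniqueness proofs for convex energies in \cite{MT04,MR07}.

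Section \ref{s.ass} fixes the assumptions and the solution concepts. Section \ref{s.reg} contains the regularity theorem, and Section \ref{s.lim} the passage $\eps\to0$ for varying loads. The reverse approximation is carried out in Section \ref{s.rev}, where we also show that it fails in $W^{1,\infty}$. The consequences are drawn in Section \ref{s.cons}. Elementary tools are gathered in the appendix.

\section{Basic assumptions and solution concepts}\label{s.ass}

The following assumptions are those of \cite{KZ21} and are in force throughout. The separable Hilbert spaces $\cZ,\cV$ and the Banach space $\cX$ satisfy $\cZ\Subset\cV\subset\cX$ with dense embeddings. The operators $A\in\Lin(\cZ,\cZ^*)$ and $\bV\in\Lin(\cV,\cV^*)$ are symmetric and elliptic. We use the norms
\[
\|v\|:=\la Av,v\ra^{1/2}\ \text{ on }\cZ,\qquad |v|:=\la\bV v,v\ra^{1/2}\ \text{ on }\cV,
\]
and write $|\cdot|_*$ for the dual norm on $\cV^*$. The energy is $\cI(z)=\frac12\|z\|^2+\cF(z)$, where
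\begin{equation}\label{ass.F}
0\le\cF\in C^2(\cZ;\R),\quad \D\cF\in C^1(\cZ;\cV^*),\quad |\D^2\cF(z)v|_*\le C(1+\|z\|^q)\|v\|
\end{equation}
for some $q\ge1$. Both $\cF$ and $\D\cF:\cZ\to\cZ^*$ are sequentially continuous for the weak topologies. The potential $\cR:\cX\to[0,\infty)$ is convex and positively one-homogeneous, with $c\|v\|_\cX\le\cR(v)\le C\|v\|_\cX$ for some $c,C>0$. We fix constants with $|v|\le c_\cZ\|v\|$ and $\cR(v)\le c_\cR|v|$, and we set $K:=\partial\cR(0)$. The distance $\dist(\xi,K)$ is taken in $|\cdot|_*$ and is $+\infty$ for $\xi\in\cZ^*\setminus\cV^*$. The initial value $z_0\in\cZ$ is fixed and satisfies $\D\cI(z_0)\in\cV^*$.

Only where it is stated, we assume in addition that
\begin{equation}\label{ass.L}
\D^2\cF:\cZ\to\Lin(\cZ,\cZ^*)\text{ is Lipschitz continuous on bounded sets.}
\end{equation}
All these conditions hold for $\cZ=H^1_0(\Omega)$, $\cV=L^2(\Omega)$, $\cR=\|\cdot\|_{L^1(\Omega)}$, $A=-\Delta$ and $\cF(z)=\int_\Omega(1-z^2)^2\dd x$ on a bounded domain $\Omega\subset\R^3$.

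By \eqref{ass.F} and Ehrling's lemma, for each $M>0$ there is $\Lambda=\Lambda(M)>0$ with
\begin{equation}\label{garding}
\la\D^2\cI(u)v,v\ra\ge\tfrac12\|v\|^2-2\Lambda\cR(v)^2\qquad\text{for }\|u\|\le M,\ v\in\cZ.
\end{equation}
Taylor's formula then gives, for $\|u\|,\|v\|\le M$,
\begin{equation}\label{bregman}
\cB(u,v):=\cI(v)-\cI(u)-\la\D\cI(u),v-u\ra\ge\tfrac14\|v-u\|^2-\Lambda\cR(v-u)^2.
\end{equation}

Elements of $BV([0,T];\cV^*)$ are always taken left continuous on $(0,T]$ and continuous at $0$, and likewise on other intervals. This choice of representative does not affect \eqref{visc}. We put $\|\ell\|_{BV}:=\sup|\ell|_*+\Var(\ell,[0,T])$. Every load has a decomposition
\begin{equation}\label{decomp}
\ell=\ell^c+\sum_ja_j\chi_{(t_j,T]},\qquad\sum_j|a_j|_*<\infty,
\end{equation}
with continuous $\ell^c$ and at most countably many distinct jump times $t_j\in(0,T)$. We rely on the following existence result.

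\begin{proposition}[{\cite[Proposition 3.3]{KZ21}}]\label{prop.ex}
For $\eps>0$ and $\ell\in BV([0,T];\cV^*)$, exactly one $z\in H^1((0,T);\cV)\cap L^\infty((0,T);\cZ)$ satisfies \eqref{visc} almost everywhere. Moreover, $z\in H^1((0,T);\cZ)$ and $Az\in L^\infty((0,T);\cV^*)$.
\end{proposition}

In particular $Az(t)\in\cV^*$ for every $t$, so each $z(t)$ is again an admissible initial value.

By a \emph{tuple} we mean $\gamma=(S,\hat t,\hat z,\hat\ell)$, where $S>0$, the map $\hat t:[0,S]\to[0,T]$ is Lipschitz, nondecreasing and onto, $\hat z:[0,S]\to\cZ$ is bounded in $\cZ$ and Lipschitz in $\cX$ with $\hat z(0)=z_0$, and $\hat\ell\in BV([0,S];\cV^*)$. Then $\hat z$ is continuous in $\cV$ and weakly continuous in $\cZ$. With a tuple we associate
\begin{gather*}
\xi(s):=\hat\ell(s)-\D\cI(\hat z(s)),\qquad d(s):=\dist(\xi(s),K),\\
G:=\{\,s\in[0,S]\,;\ \xi(s)\notin K\text{ and }\hat\ell(s+)-\D\cI(\hat z(s))\notin K\,\},
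\end{gather*}
where $\hat\ell(S+):=\hat\ell(S)$. By weak continuity of $\D\cI(\hat z(\cdot))$ in $\cZ^*$, the set $G$ is relatively open and $d$ is lower semicontinuous from the left. Outside $G$, the function $d$ vanishes except possibly at the countably many jumps of $\hat\ell$. The metric derivative $\cR[\hat z']$ and the Stieltjes integral used next are recalled in Appendix \ref{app.BV}.

\begin{definition}\label{def.sol}
A tuple is \emph{balanced} if $\hat z\in W^{1,1}_{\rm loc}(G;\cV)$, $\xi\in L^\infty_{\rm loc}(G;\cV^*)$, and
\begin{gather}
\hat t'+\cR[\hat z']+\chi_G\,d\,|\hat z'|=1\quad\text{a.e. in }(0,S),\label{norm}\\
\cI(\hat z(s))+\int_0^s\cR[\hat z']\dd r+\int_{(0,s)\cap G}d\,|\hat z'|\dd r=\cI(z_0)+\int_0^s\la\hat\ell,\mathrm d\hat z\ra\quad\text{for all }s\in[0,S].\label{energy}
\end{gather}
Let $\gamma$ be balanced and satisfy the complementarity condition
\begin{equation}\label{compl}
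\hat t'\,d=0\quad\text{a.e. in }(0,S).
\end{equation}
We call $\gamma$ a \emph{relaxed solution} for $\ell$, and write $\gamma\in\cL^{\rm rel}(\ell)$, if $\hat\ell=\ell\circ\hat t$ a.e.\ in $\{\hat t'>0\}$. We call $\gamma$ a \emph{parameterized BV-solution}, and write $\gamma\in\cL(\ell)$, if in the notation of \eqref{decomp}
\begin{equation}\label{compat}
\hat\ell=\ell^c\circ\hat t+\sum_ja_j\chi_{(s_j,S]}\qquad\text{for some points }s_j\in\hat t^{-1}(t_j).
\end{equation}
\end{definition}

\begin{remark}
The set $\cL(\ell)$ is the solution set of \cite[Definition 4.6]{KZ21}, written for our representatives of the loads; compare \cite[Remark 5.2]{KZ21}. For continuous $\ell$, condition \eqref{compat} means $\hat\ell=\ell\circ\hat t$, which is the usual notion \cite{MRS16,KT18}. Clearly $\cL(\ell)\subset\cL^{\rm rel}(\ell)$. Relaxed solutions were introduced, in finite dimensions, in \cite{AM23}. There $\hat\ell=\ell\circ\hat t$ is required at almost all points near which $\hat t$ is not constant. This is equivalent to our condition, since $\hat\ell$ and $\ell\circ\hat t$ are continuous at all but countably many of these points.
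\end{remark}

Let $z$ solve \eqref{visc}. By \eqref{contact} and the statement following it,
\begin{equation}\label{overstress}
\dist(\ell-\D\cI(z),K)=\eps|\dot z|,\qquad\la\ell-\D\cI(z),\dot z\ra=\cR(\dot z)+\eps|\dot z|^2\quad\text{a.e.}
\end{equation}
Following \cite{MRS16,KZ21} we set
\begin{equation}\label{param}
s_\eps(t):=t+\int_0^t\cR(\dot z)+\eps|\dot z|^2\dd r,\qquad\hat t:=s_\eps^{-1},\qquad
\Gamma_\eps(\ell):=(s_\eps(T),\hat t,z\circ\hat t,\ell\circ\hat t).
\end{equation}
By \eqref{overstress} and the chain rule, the tuple $\Gamma_\eps(\ell)$ is balanced, and in place of \eqref{compl} it satisfies
\begin{equation}\label{compl.eps}
\hat t'\,d=\eps|\hat z'|\quad\text{a.e.}
\end{equation}

Finally, $\fM$ denotes the space of tuples with $\hat z\in C([0,S];\cZ)$, endowed with the metric
\[
|S_1-S_2|+\sup_{s\ge0}\big(|\hat t_1(s)-\hat t_2(s)|+\|\hat z_1(s)-\hat z_2(s)\|\big)+\|\hat\ell_1-\hat\ell_2\|_{L^1((0,\infty);\cZ^*)}.
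\]
Here $\hat t$ and $\hat z$ are continued by their final values and $\hat\ell$ by zero. Convergence in $\fM$ thus includes uniform convergence of the jump paths in the energy norm.

\section{Regularity and estimates for arbitrary solutions}\label{s.reg}

Together with \eqref{norm}, each of \eqref{compl} and \eqref{compl.eps} implies $\hat z'\ne0$ a.e.\ in $G$. The next theorem therefore applies to all relaxed solutions and to all $\Gamma_\eps(\ell)$. In particular, they belong to $\fM$.

\begin{theorem}\label{thm.reg}
Let $\gamma$ be balanced with $\hat z'\neq0$ a.e.\ in $G$. Let $M\ge\sup\|\hat z\|$, $\Lambda=\Lambda(M)$ and
\[
\omega(s):=2\Lambda c_\cR\,s+\Var(\hat\ell,[0,s]).
\]
\begin{enumerate}
\item[(a)] The function $d$ is finite everywhere, and $\psi:=\omega-d$ is nondecreasing.
\item[(b)] We have $\hat z\in W^{1,1}((0,S);\cZ)$. With constants $C$ and $C_M$ that do not depend on $\gamma$,
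\begin{equation}\label{apriori}
\sup\|\hat z\|\le C(1+\|\hat\ell\|_{BV}),\qquad S+\sup d+\int_0^S\|\hat z'\|\dd s\le C_M(1+\|\hat\ell\|_{BV}).
\end{equation}
\item[(c)] Let $\lambda:=d/|\hat z'|$ where $d>0$, and $\lambda:=0$ elsewhere. Then
\begin{equation}\label{incl}
\hat\ell\in\partial\cR(\hat z')+\lambda\bV\hat z'+\D\cI(\hat z)\quad\text{a.e. in }(0,S).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Two preliminary facts: Suppose that $d\ge c>0$ on $(a,b)$. Then $(a,b)\setminus G$ is countable, and $|\hat z'|\le1/c$ a.e.\ in $(a,b)\cap G$ by \eqref{norm}. Lemma \ref{lem.ac}(a) shows that
\begin{equation}\label{lip}
\inf_{(a,b)}d>0\quad\Longrightarrow\quad\hat z\in W^{1,\infty}((a,b);\cV)\text{ and $G$ has full measure in }(a,b).
\end{equation}
Next let $a<b$ with $d(a)<\infty$, and put $\Delta:=\hat z(b)-\hat z(a)$. By \eqref{contact},
\[
\int_a^b\cR[\hat z']\dd r\ge\cR(\Delta)\ge\la\hat\ell(a)-\D\cI(\hat z(a)),\Delta\ra-d(a)|\Delta|.
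\]
We insert this into the energy identity on $[a,b]$ and use \eqref{bregman}. The result is
\begin{equation}\label{key}
\tfrac14\|\Delta\|^2+\int_{(a,b)\cap G}d\,|\hat z'|\dd r\le d(a)|\Delta|+\Lambda\cR(\Delta)^2+\int_a^b\la\hat\ell-\hat\ell(a),\mathrm d\hat z\ra.
\end{equation}

Proof of (a): Let $a<b$ and $d(a)<\infty$. We claim that $\psi(r)\ge\psi(a)$ for some $r\in(a,b]$. Otherwise
\begin{equation}\label{contra}
d(r)>d(a)+\omega(r)-\omega(a)\ge2\Lambda c_\cR(r-a)\qquad\text{for all }r\in(a,b].
\end{equation}
By \eqref{lip}, $\hat z$ is then Lipschitz in $\cV$ on $[a',b]$ for each $a'>a$, and $G$ has full measure in $(a,b)$. We estimate the three terms on the right of \eqref{key}, working on $[a',b]$ and letting $a'\searrow a$. This is allowed by \eqref{stieltjes} and the continuity of $\hat z$ in $\cV$. Since $\cR(\hat z')\le1$, we find
\begin{align*}
d(a)|\Delta|&\le\int_a^bd(a)|\hat z'(r)|\dd r,\\
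\cR(\Delta)^2&\le2\int_a^b\cR(\hat z'(r))\int_a^r\cR(\hat z'(s))\dd s\dd r\le2c_\cR\int_a^b(r-a)|\hat z'(r)|\dd r,\\
\int_a^b\la\hat\ell-\hat\ell(a),\mathrm d\hat z\ra&\le\int_a^b\Var(\hat\ell,[a,r])\,|\hat z'(r)|\dd r.
\end{align*}
These integrals are finite by \eqref{contra}, because $d\,|\hat z'|\le1$. Hence \eqref{key} yields
\[
\int_a^b\big(d(r)-d(a)-\omega(r)+\omega(a)\big)|\hat z'(r)|\dd r\le0.
\]
The integrand is positive a.e., and this contradiction proves the claim.

Now let $r_*$ be the supremum of all $r\in[a,b]$ with $\psi(r)\ge\psi(a)$. Since $\psi$ is upper semicontinuous from the left, $\psi(r_*)\ge\psi(a)$, and in particular $d(r_*)<\infty$. The claim, applied on $[r_*,b]$, excludes $r_*<b$. Thus $\psi(b)\ge\psi(a)$. As $d(0)<\infty$, assertion (a) follows.

Proof of (b): Fix $a<b$ and let $m:=\sup_{r\in[a,b]}\|\hat z(r)-\hat z(a)\|$. By (a) we have $d\ge\underline d:=d(a)-\psi(b)+\psi(a)$ on $[a,b]$. Therefore
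\[
\int_{(a,r)\cap G}d\,|\hat z'|\dd s\ge\underline d\,|\hat z(r)-\hat z(a)|\qquad\text{for }r\in[a,b].
\]
This is trivial if $\underline d\le0$ and follows from \eqref{lip} otherwise. We apply \eqref{key} on $[a,r]$, use $\cR(\hat z(r)-\hat z(a))\le b-a$ and \eqref{stieltjes}, and take the supremum over $r$:
\[
\tfrac14m^2\le c_\cZ\,m\,\big(\psi(b)-\psi(a)+\Lambda c_\cR(b-a)+2\Var(\hat\ell,[a,b])\big).
\]
So $\|\hat z(b)-\hat z(a)\|$ is at most the increment of $4c_\cZ(\psi+2\omega)$ over $[a,b]$. Summation gives
\begin{equation}\label{length}
\Var_\cZ(\hat z,[0,S])\le4c_\cZ\big(d(0)+3\omega(S)\big),
\end{equation}
and Lemma \ref{lem.ac}(b) shows that $\hat z\in W^{1,1}((0,S);\cZ)$. Now \eqref{norm} and \eqref{energy} combine to
\begin{equation}\label{energy2}
\cI(\hat z(s))+s-\hat t(s)=\cI(z_0)+\int_0^s\la\hat\ell,\hat z'\ra\dd r.
\end{equation}
By \eqref{stieltjes} the integral is at most $2c_\cZ\|\hat\ell\|_{BV}\sup\|\hat z\|$. Since $\cI\ge\frac12\|\cdot\|^2$ and $\hat t(s)\le\min\{s,T\}$, we obtain the bounds on $\sup\|\hat z\|$ and $S$. The remaining bounds follow from \eqref{length}, from $d\le d(0)+\omega$, and from $d(0)\le|\hat\ell(0)|_*+|\D\cI(z_0)|_*$.

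Proof of (c): We now know that $\cR[\hat z']=\cR(\hat z')$ a.e. Recall also that $\chi_Gd=d$ a.e. Differentiating \eqref{energy2} and using \eqref{norm}, we get
\begin{equation}\label{pointwise}
\la\xi,\hat z'\ra=1-\hat t'=\cR(\hat z')+d\,|\hat z'|\quad\text{a.e.}
\end{equation}
This is the case of equality in \eqref{contact}, which gives \eqref{incl}.
\end{proof}

Conversely, a tuple with $\hat z\in W^{1,1}((0,S);\cZ)$ and bounded $d$ is balanced as soon as \eqref{pointwise} holds. This follows from the chain rule.

\section{The viscosity limit for varying loads}\label{s.lim}

We first record the dependence on the load for fixed viscosity.

\begin{lemma}\label{lem.cont}
Fix $\eps>0$. Let $(\ell_n)_n$ be bounded in $BV([0,T];\cV^*)$ and converge to $\ell\in BV([0,T];\cV^*)$, either in $L^2((0,T);\cV^*)$ or uniformly in $\cZ^*$. Then the solutions of \eqref{visc} satisfy $z_n\to z$ in $C([0,T];\cZ)\cap H^1((0,T);\cV)$, and $\Gamma_\eps(\ell_n)\to\Gamma_\eps(\ell)$ in $\fM$.
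\end{lemma}

\begin{proof}
By \eqref{apriori} and \eqref{param}, $e_n:=z_n-z$ is bounded in $W^{1,1}((0,T);\cZ)\cap H^1((0,T);\cV)$. The monotonicity of $\partial\cR$ and \eqref{ass.F} give
\[
\tfrac12\|e_n(t)\|^2+\eps\int_0^t|\dot e_n|^2\dd r\le C\int_0^t\|e_n\|\,|\dot e_n|\dd r+\int_0^T|\la\ell_n-\ell,\dot e_n\ra|\dd r.
\]
The last term tends to zero in both cases. The inequalities of Young and Gronwall yield the convergence of $z_n$.

It follows that the functions $s_{\eps,n}$ from \eqref{param} converge in $W^{1,1}(0,T)$. Their inverses $\hat t_n$ are $1$-Lipschitz and converge uniformly, and so does $z_n\circ\hat t_n$. Finally,
\[
\int\|(\ell_n-\ell)\circ\hat t_n\|_{\cZ^*}\dd s=\int_0^T\|\ell_n-\ell\|_{\cZ^*}\,\dot s_{\eps,n}\dd t\to0,
\]
and $\ell\circ\hat t_n\to\ell\circ\hat t$ outside a countable set because $\hat t$ is strictly increasing.
\end{proof}

The next proposition is the familiar direction of the vanishing viscosity method; compare \cite[Theorem 4.5]{KZ21} for a fixed load. Theorem \ref{thm.reg} permits a short proof.

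\begin{proposition}\label{prop.lim}
Let $\eps_n\to0$. Let $(\ell_n)_n$ be bounded in $BV([0,T];\cV^*)$ and converge in $L^1((0,T);\cZ^*)$ to $\ell\in BV([0,T];\cV^*)$. Then a subsequence of $(\Gamma_{\eps_n}(\ell_n))_n$ converges in $\fM$ to some $\gamma\in\cL^{\rm rel}(\ell)$. If $\ell_n\to\ell$ uniformly in $\cZ^*$, then $\gamma\in\cL(\ell)$.
\end{proposition}

\begin{proof}
Compactness: We mark the quantities belonging to $\Gamma_{\eps_n}(\ell_n)$ with the index $n$ and pass to subsequences freely. The bounds \eqref{apriori} hold uniformly with one $M$. Thus $S_n\to S$ and $\hat t_n\to\hat t$ uniformly. By the Arzel\`a--Ascoli theorem and Ehrling's lemma, $\hat z_n\to\hat z$ uniformly in $\cV$. The functions $A\hat z_n=\hat\ell_n-\xi_n-\D\cF(\hat z_n)$ are uniformly bounded in $\cV^*$. Hence $\|\hat z_n-\hat z_m\|^2\le C|\hat z_n-\hat z_m|$, the convergence is uniform in $\cZ$, and $A\hat z$ is bounded in $\cV^*$. The limit is Lipschitz in $\cX$ and has bounded variation in $\cZ$, so $\hat z\in W^{1,1}((0,S);\cZ)$ by Lemma \ref{lem.ac}(b).

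By Helly's theorem, $\omega_n$ converges pointwise on $[0,S)$ to a nondecreasing function $\omega_\infty$. Likewise there is $\hat\ell\in BV([0,S];\cV^*)$ such that, for $s$ outside a countable set, $\hat\ell_n(s)\to\hat\ell(s)$ weakly in $\cV^*$ and strongly in $\cZ^*$. For these $s$ we have $d(s)\le\liminf d_n(s)$. We have obtained convergence in $\fM$ to a tuple $\gamma$ with bounded $d$.

Balance and complementarity: We may pass to the limit in \eqref{energy2}. Indeed, $\int_0^s\la\hat\ell_n,\hat z_n'-\hat z'\ra\dd r\to0$ by \eqref{stieltjes}, and $\int_0^s\la\hat\ell_n-\hat\ell,\hat z'\ra\dd r\to0$ by dominated convergence. Differentiation and \eqref{contact} give
\[
1-\hat t'=\la\xi,\hat z'\ra\le\cR(\hat z')+d\,|\hat z'|\quad\text{a.e.}
\]
Let $r<s<S$ with $d(s)\le\liminf d_n(s)$. By Theorem \ref{thm.reg}(a) we have $d_n\ge d_n(s)-\omega_n(s)+\omega_n(r)$ on $[r,s]$. We integrate \eqref{norm} and \eqref{compl.eps} over $[r,s]$ and let $n\to\infty$. With $\underline d:=(d(s)-\omega_\infty(s)+\omega_\infty(r))_+$ we obtain
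\[
\hat t(s)-\hat t(r)+\cR(\hat z(s)-\hat z(r))+\underline d\,|\hat z(s)-\hat z(r)|\le s-r,\qquad\underline d\,(\hat t(s)-\hat t(r))=0.
\]
Dividing by $s-r$ and letting $r\nearrow s$ proves \eqref{pointwise} and \eqref{compl} for a.e.\ $s$. In particular $\gamma$ is balanced.

The limit load: In the identity $\int_0^s\hat\ell_n\hat t_n'\dd r=\int_0^{\hat t_n(s)}\ell_n\dd t$ we pass to the limit in $\cZ^*$, using that $\hat t_n'\to\hat t'$ weakly$*$ in $L^\infty$. This gives $\hat\ell\,\hat t'=(\ell\circ\hat t)\,\hat t'$ a.e., so $\gamma\in\cL^{\rm rel}(\ell)$. If $\ell_n\to\ell$ uniformly in $\cZ^*$, then $\hat\ell$ is also the limit of
\[
\ell\circ\hat t_n=\ell^c\circ\hat t_n+\sum_ja_j\chi_{(s_{j,n},S_n]},\qquad s_{j,n}:=\hat t_n^{-1}(t_j).
\]
Along a diagonal subsequence, $s_{j,n}\to s_j\in\hat t^{-1}(t_j)$ for every $j$. This proves \eqref{compat}.
\end{proof}

\section{The reverse approximation}\label{s.rev}

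In the next two propositions we fix a balanced tuple $\gamma$ that satisfies \eqref{compl}. We also fix an at most countable, possibly empty, family of points $s_j$ whose images $t_j=\hat t(s_j)$ are distinct and lie in $(0,T)$. We put $T_\eps:=T-\eps$ if $d(S)=0$, and $T_\eps:=T$ otherwise. The first task is to choose the speed with which $\hat z$ is traversed.

\begin{proposition}\label{prop.clock}
For all small $\eps>0$ there are a nondecreasing, absolutely continuous surjection $\sigma_\eps:[0,T]\to[0,S]$ and functions $h_\eps\in C_c^\infty((0,T);\cV^*)$, $\rho_\eps\in L^2((0,T);\cV)$ with the following properties. The function $y_\eps:=\hat z\circ\sigma_\eps$ belongs to $W^{1,1}((0,T);\cZ)\cap W^{1,\infty}((0,T);\cV)$ and satisfies
\begin{equation}\label{approx}
k_\eps+\eps\bV\rho_\eps\in\partial\cR(\dot y_\eps)+\eps\bV\dot y_\eps+\D\cI(y_\eps)\quad\text{a.e.},\qquad k_\eps:=\hat\ell\circ\sigma_\eps+h_\eps.
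\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $h_\eps\to0$ in $C^1([0,T];\cV^*)$ and $\rho_\eps\to0$ in $L^2((0,T);\cV)$ as $\eps\to0$.
\item[(ii)] $\phi_\eps:=\hat t\circ\sigma_\eps$ satisfies $0\le\dot\phi_\eps\le2$, and $\dot\phi_\eps\to1$ in $L^1(0,T)$.
\item[(iii)] For each $j$ we have $\{\sigma_\eps>s_j\}=(t_j,T]$ once $\eps$ is small enough.
\item[(iv)] $\sigma_\eps$ is strictly increasing on $[0,T_\eps]$ and equals $S$ on $[T_\eps,T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $n\ge2$. We shall achieve, for all sufficiently small $\eps$, the inclusion \eqref{approx}, property (iv), property (iii) for $j\le n$, and
\begin{equation}\label{goal}
\|h_\eps\|_{C^1}+\|\rho_\eps\|_{L^2}\le\frac1n,\qquad0\le\dot\phi_\eps\le\frac n{n-1}.
\end{equation}
Since $\int_0^T\dot\phi_\eps\dd t=T$, this implies $\|\dot\phi_\eps-1\|_{L^1}\le2T/(n-1)$. The proposition then follows by letting $n=n(\eps)$ tend to infinity slowly enough.

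Choice of the time scale: The points $s_j$, $j\le n$, cut $[0,S]$ into finitely many intervals. On each of them $\hat t$ increases by at least some $\mu>0$. Let $\beta:=1+|\hat z'|$, which is integrable by Theorem \ref{thm.reg}, and fix $\delta>0$ with $\delta\int_0^S\beta\dd s\le\mu/(2n)$. For $\eps\le\mu/(2n)$ and with $\lambda$ from \eqref{incl}, define
\begin{equation}\label{clock}
\theta_\eps:=c_\eps\hat t'+\Big(\frac1{\delta\beta}+\frac\lambda\eps\Big)^{-1},\qquad\tau_\eps(s):=\int_0^s\theta_\eps\dd r.
\end{equation}
The function $c_\eps$ is constant on each of the above intervals. Its values are determined by the conditions $\tau_\eps(s_j)=t_j$ for $j\le n$ and $\tau_\eps(S)=T_\eps$. The second summand of $\theta_\eps$ lies in $(0,\delta\beta]$. Hence $1-\frac1n\le c_\eps\le1$ and $0<\theta_\eps\le1+\delta\beta$ a.e.

Let $\sigma_\eps:=\tau_\eps^{-1}$ on $[0,T_\eps]$ and $\sigma_\eps:=S$ afterwards. This function is absolutely continuous and satisfies (iv), as well as (iii) for $j\le n$. On $(0,T_\eps)$ we have $\dot\phi_\eps=(\hat t'/\theta_\eps)\circ\sigma_\eps\le n/(n-1)$.

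The residual: By \eqref{compl} we have $\lambda\hat t'=0$ a.e. Considering the sets $\{\lambda>0\}$ and $\{\lambda=0\}$ separately, we find
\[
\frac\eps{\theta_\eps}\hat z'=\lambda\hat z'+\eps u_\eps,\qquad u_\eps:=\frac{\hat z'}{c_\eps\hat t'+\delta\beta},\qquad|u_\eps|\le\frac1\delta.
\]
Put $U_\eps:=u_\eps\circ\sigma_\eps$ on $(0,T_\eps)$ and $U_\eps:=0$ on $(T_\eps,T)$. On $(0,T_\eps)$ we then have $\eps\dot y_\eps=(\lambda\hat z')\circ\sigma_\eps+\eps U_\eps$. In particular $|\dot y_\eps|\le\eps^{-1}\sup d+\delta^{-1}$. Since $\partial\cR$ is homogeneous of degree zero, \eqref{incl} becomes
\begin{equation}\label{approx2}
\hat\ell\circ\sigma_\eps+\eps\bV U_\eps\in\partial\cR(\dot y_\eps)+\eps\bV\dot y_\eps+\D\cI(y_\eps)\quad\text{a.e.}
\end{equation}
This holds on $(T_\eps,T)$ as well, because that interval is empty unless $d(S)=0$.

Strong convergence of $U_\eps$: Let $\eps\to0$ with $n$ and $\delta$ fixed. The second summand in \eqref{clock} tends to $\delta\beta\chi_{\{\lambda=0\}}$ in $L^1(0,S)$. Consequently $c_\eps$ converges, $u_\eps$ converges a.e.\ to a bounded function $u_0$, and $\tau_\eps$ converges uniformly to a nondecreasing surjection $\tau_0:[0,S]\to[0,T]$. For all but countably many $t$, the set $\tau_0^{-1}(t)$ is a single point, and $\sigma_\eps(t)$ tends to this point. Hence $v\circ\sigma_\eps$ converges in $L^2((0,T);\cV)$ for every $v\in C([0,S];\cV)$. Changing variables, we also see that
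\[
\limsup_{\eps\to0}\|U_\eps-v\circ\sigma_\eps\|_{L^2}^2=\limsup_{\eps\to0}\int_0^S|u_\eps-v|^2\theta_\eps\dd s\le\int_0^S|u_0-v|^2(1+\delta\beta)\dd s.
\]
The right side can be made arbitrarily small by the choice of $v$. So $U_\eps$ is Cauchy in $L^2((0,T);\cV)$ as $\eps\to0$ and has a limit $U_0$.

Choose $U\in C_c^\infty((0,T);\cV)$ with $\|U-U_0\|_{L^2}<1/n$, and set $h_\eps:=\eps\bV U$ and $\rho_\eps:=U_\eps-U$. Then \eqref{approx2} is \eqref{approx}, and \eqref{goal} holds for small $\eps$.
\end{proof}

The residual in \eqref{approx} cannot simply be dropped, since \eqref{visc} may amplify errors by a factor $\exp(C/\eps)$. We compensate for it by a correction of the load.

\begin{proposition}\label{prop.corr}
There are $f_\eps\in BV([0,T];\cV^*)$ with $f_\eps(0)=0$ and $\|f_\eps\|_{BV}\to0$ such that the solution $z_\eps$ of \eqref{visc} with load $k_\eps+f_\eps$ satisfies
\begin{equation}\label{shadow}
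z_\eps-y_\eps\to0\quad\text{in }C([0,T];\cZ)\cap H^1((0,T);\cV).
\end{equation}
If \eqref{ass.L} holds, one can achieve $f_\eps\to0$ in $H^1((0,T);\cV^*)$.
\end{proposition}

\begin{proof}
Let $M:=1+\sup\|\hat z\|$ and $\eta:=2\Lambda(M)c_\cR^2$. We drop the index $\eps$ on functions. The length
\[
N:=\int_0^T\|\dot y\|\dd t=\int_0^S\|\hat z'\|\dd s
\]
is finite by Theorem \ref{thm.reg} and does not depend on $\eps$.

Proof under assumption \eqref{ass.L}: We apply Proposition \ref{prop.ex} with $A+\eta\bV$ in place of $A$ and with the load $k+\eta\bV y$. It provides $z\in H^1((0,T);\cZ)$ with $z(0)=z_0$ and
\begin{equation}\label{feedback}
k\in\partial\cR(\dot z)+\eps\bV\dot z+\D\cI(z)+\eta\bV e,\qquad e:=z-y.
\end{equation}
So $z$ is the solution of \eqref{visc} with load $k+f$, where $f:=-\eta\bV e$. We subtract \eqref{approx} from \eqref{feedback} and test with $\dot e$. By monotonicity of $\partial\cR$,
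\[
\eps|\dot e|^2+\la\D\cI(z)-\D\cI(y)+\eta\bV e,\dot e\ra\le\eps|\rho|\,|\dot e|.
\]
The function $E:=\cB(y,z)+\frac\eta2|e|^2$ is absolutely continuous, vanishes at $t=0$, and has the derivative
\[
\dot E=\la\D\cI(z)-\D\cI(y)+\eta\bV e,\dot e\ra+\la\D\cF(z)-\D\cF(y)-\D^2\cF(y)e,\dot y\ra.
\]
Let $[0,t_*]$ be the largest interval on which $\|e\|\le1$. There \eqref{bregman} gives $E\ge\frac14\|e\|^2$. If $L$ is the Lipschitz constant in \eqref{ass.L} on the ball of radius $M$, the last term of $\dot E$ is at most $\frac L2\|e\|^2\|\dot y\|$. Therefore
\[
\dot E+\tfrac\eps2|\dot e|^2\le\tfrac\eps2|\rho|^2+2L\|\dot y\|E\quad\text{a.e. in }(0,t_*),
\]
and Gronwall's lemma yields
\begin{equation}\label{stab}
\tfrac14\|e(t)\|^2+\tfrac\eps2\int_0^t|\dot e|^2\dd r\le\tfrac\eps2\exp(2LN)\,\|\rho\|_{L^2}^2\qquad\text{for }t\le t_*.
\end{equation}
For small $\eps$ this forces $t_*=T$. The factor $\eps$ cancels in the bound for $\dot e$, so $\|\dot e\|_{L^2}\le\exp(LN)\|\rho\|_{L^2}\to0$. This proves \eqref{shadow} and $f\to0$ in $H^1((0,T);\cV^*)$.

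Proof in the general case: We freeze the second derivative on short arcs. Fix $\kappa>0$ with $\kappa C_M\le\frac12$, where $C_M$ is taken from \eqref{apriori}. The map $\D^2\cF:\cZ\to\Lin(\cZ,\cV^*)$ is continuous, and $\hat z$ is continuous in $\cZ$. By compactness there are $\nu\in(0,1]$ and points $0=b_0<\dots<b_m=S$ such that $H_i:=\D^2\cF(\hat z(b_i))$ satisfies
\begin{equation}\label{freeze}
\|\D^2\cF(u)-H_i\|_{\Lin(\cZ,\cV^*)}\le\kappa\quad\text{if }\|u-\hat z(s)\|\le\nu\text{ for some }s\in[b_{i-1},b_i].
\end{equation}
The operators $A_i:=A+H_i+\eta\bV$ are symmetric, and $\frac12\|v\|^2\le\la A_iv,v\ra\le C\|v\|^2$ by \eqref{garding}. Choose $0=r_0<\dots<r_m=T$ with $\sigma_\eps(r_i)=b_i$. Starting from $z_0$, we solve successively
\[
k\in\partial\cR(\dot z)+\eps\bV\dot z+\D\cI(y)+A_ie\quad\text{on }(r_{i-1},r_i),\qquad e:=z-y.
\]
This is possible by Proposition \ref{prop.ex}, applied with the operator $A_i$, with $\cF=0$, and with the load $k-\D\cF(y)+(H_i+\eta\bV)y$, which has bounded variation in $\cV^*$. Comparison with \eqref{approx} gives $\frac{\mathrm d}{\mathrm dt}\la A_ie,e\ra+\eps|\dot e|^2\le\eps|\rho|^2$ on $(r_{i-1},r_i)$. Since $m$ is independent of $\eps$, we obtain
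\begin{equation}\label{stab2}
\sup\|e\|^2+\eps\|\dot e\|_{L^2((0,T);\cV)}^2\le C_\kappa\,\eps\,\|\rho\|_{L^2}^2.
\end{equation}
Thus \eqref{shadow} holds, and $\|e\|\le\nu$ for small $\eps$.

The function $z$ solves \eqref{visc} with load $k+f$, where $f(0):=0$ and
\[
f:=\D\cF(z)-\D\cF(y)-H_ie-\eta\bV e\quad\text{on }(r_{i-1},r_i].
\]
By \eqref{stab2}, $f\to0$ uniformly, so the sum of its at most $m$ jumps tends to zero. Between the jumps,
\[
\dot f=(\D^2\cF(z)-H_i)\dot z-(\D^2\cF(y)-H_i)\dot y-\eta\bV\dot e.
\]
We use \eqref{freeze}, and then \eqref{apriori} for $\Gamma_\eps(k+f)$, to get
\[
\|f\|_{BV}\le\kappa\int_0^T\|\dot z\|\dd t+\kappa N+o(1)\le\kappa C_M(1+\|k\|_{BV}+\|f\|_{BV})+\kappa N+o(1).
\]
Hence $\limsup_{\eps\to0}\|f\|_{BV}\le2\kappa\big(C_M(1+\|\hat\ell\|_{BV})+N\big)$. It remains to let $\kappa=\kappa(\eps)$ tend to zero slowly enough.
\end{proof}

Given $\ell$ and $\gamma\in\fM$, we call $(g_\eps)_{\eps>0}\subset C^\infty([0,T];\cV^*)$ a \emph{recovery family} for $\gamma$ if it is bounded in $W^{1,1}((0,T);\cV^*)$, if $g_\eps(0)=0$, and if
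\[
\Gamma_\eps(\ell+g_\eps)\to\gamma\quad\text{in $\fM$ as }\eps\to0.
\]
No subsequence is extracted here. We can now state the main result.

\begin{theorem}\label{thm.main}
Let $\ell\in BV([0,T];\cV^*)$ and $\gamma\in\fM$.
\begin{enumerate}
\item[(a)] $\gamma\in\cL^{\rm rel}(\ell)$ if and only if $\gamma$ has a recovery family with $g_\eps\to0$ in $L^1((0,T);\cV^*)$.
\item[(b)] $\gamma\in\cL(\ell)$ if and only if $\gamma$ has a recovery family with $g_\eps\to0$ in $C([0,T];\cV^*)$.
\item[(c)] Let $\ell^c\in W^{1,1}((0,T);\cV^*)$. Then $\gamma\in\cL(\ell)$ if and only if $\gamma$ has a recovery family with $g_\eps\to0$ in $W^{1,1}((0,T);\cV^*)$.
\item[(d)] Assume \eqref{ass.L}. Let $\ell$ have at most finitely many jumps, and let $\ell^c\in W^{1,p}((0,T);\cV^*)$ with $1<p\le2$. Then $\gamma\in\cL(\ell)$ if and only if $\gamma$ has a recovery family with $g_\eps\to0$ in $W^{1,p}((0,T);\cV^*)$.
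\end{enumerate}
If in {\rm(d)} we have $p=2$, $\ell\in H^1((0,T);\cV^*)$ and $d(S)=0$, the family can be chosen such that the corresponding viscous solutions also satisfy
\begin{equation}\label{terminal}
\dist\big(\ell(T)+g_\eps(T)-\D\cI(z_\eps(T)),K\big)=o(\sqrt\eps).
\end{equation}
\end{theorem}

\begin{proof}
In each case the existence of a recovery family is sufficient by Proposition \ref{prop.lim}. For the converse we apply Propositions \ref{prop.clock} and \ref{prop.corr}, with no points $s_j$ in case (a) and with the points from \eqref{compat} in the other cases. Only small $\eps$ matter. We put
\[
\ell_\eps:=k_\eps+f_\eps,\qquad g_\eps:=\ell_\eps-\ell=(\hat\ell\circ\sigma_\eps-\ell)+h_\eps+f_\eps.
\]
These functions are bounded in $BV([0,T];\cV^*)$. They will be smoothed below.

Convergence of the tuples: Write $\Gamma_\eps(\ell_\eps)=(S_\eps,\hat t_\eps,\hat z_\eps,\hat\ell_\eps)$. The identity \eqref{energy2} for this tuple and for $\gamma$ reads
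\begin{align*}
s_\eps(t)&=t+\cI(z_0)-\cI(z_\eps(t))+\int_0^t\la\ell_\eps,\dot z_\eps\ra\dd r,\\
\sigma_\eps(t)&=\phi_\eps(t)+\cI(z_0)-\cI(y_\eps(t))+\int_0^t\la\hat\ell\circ\sigma_\eps,\dot y_\eps\ra\dd r.
\end{align*}
The integrands differ by $\la\ell_\eps,\dot z_\eps-\dot y_\eps\ra+\la h_\eps+f_\eps,\dot y_\eps\ra$. This tends to zero in $L^1(0,T)$ by \eqref{shadow} and the bound on the length of $y_\eps$. Moreover, $\phi_\eps(t)\to t$ uniformly. Hence $s_\eps-\sigma_\eps\to0$ uniformly. In other words, $S_\eps\to S$, and $\pi_\eps:=\sigma_\eps\circ\hat t_\eps$ satisfies $\sup_{s\le S_\eps}|\pi_\eps(s)-s|\to0$. Furthermore,
\[
(\hat t_\eps,\hat z_\eps,\hat\ell_\eps)-(\hat t,\hat z,\hat\ell)\circ\pi_\eps=(\mathrm{id}-\phi_\eps,\,z_\eps-y_\eps,\,h_\eps+f_\eps)\circ\hat t_\eps\to0
\]
uniformly in $\R\times\cZ\times\cV^*$. Since $\hat t$ and $\hat z$ are uniformly continuous and $\hat\ell$ is bounded and continuous a.e., we conclude that $\Gamma_\eps(\ell_\eps)\to\gamma$ in $\fM$.

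Convergence of the loads: The term $h_\eps+f_\eps$ tends to zero in $BV$, and in $H^1$ in case (d). It remains to treat $\hat\ell\circ\sigma_\eps-\ell$. In case (a),
\[
\int_0^T|\hat\ell\circ\sigma_\eps-\ell\circ\phi_\eps|_*\,\dot\phi_\eps\dd t=\int_0^S|\hat\ell-\ell\circ\hat t|_*\,\hat t'\dd s=0.
\]
As $\dot\phi_\eps\to1$ in $L^1$ and $\ell\circ\phi_\eps\to\ell$ boundedly a.e., we get $g_\eps\to0$ in $L^1$. In the other cases \eqref{compat} gives $g_\eps(0)=0$ and
\[
\hat\ell\circ\sigma_\eps-\ell=(\ell^c\circ\phi_\eps-\ell^c)+\sum_ja_j\big(\chi_{\{\sigma_\eps>s_j\}}-\chi_{(t_j,T]}\big).
\]
The $j$-th summand has $BV$-norm at most $3|a_j|_*$ and vanishes for small $\eps$. So the sum tends to zero in $BV$, and in case (d) it is eventually zero. The first bracket tends to zero uniformly. By Lemma \ref{lem.comp} it does so in $W^{1,1}$ in case (c) and in $W^{1,p}$ in case (d).

Smoothing: Extend $g_\eps$ by zero to $t<0$ and convolve it with a mollifier supported in a short interval $(0,\nu)$. The result is smooth on $[0,T]$ and vanishes at $0$. Its variation is at most $\|g_\eps\|_{BV}$. The $L^1$-norm and the supremum norm do not increase, nor does the $W^{1,p}$-norm in case (d). As $\nu\to0$, the convolutions tend to $g_\eps$ in $L^2((0,T);\cV^*)$. By Lemma \ref{lem.cont} we can choose $\nu=\nu(\eps)$ so small that both \eqref{shadow} and the convergence in $\fM$ persist. This proves (a)--(d). From now on $g_\eps$, $\ell_\eps$ and $z_\eps$ refer to the smoothed family.

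Proof of \eqref{terminal}: On $I_\eps:=(T-\eps,T)$ we have $\dot y_\eps=0$, so $\|\dot z_\eps\|_{L^2(I_\eps;\cV)}\to0$ by \eqref{shadow}. Also $\|\dot\ell_\eps\|_{L^2(I_\eps;\cV^*)}\to0$, since $\ell_\eps$ converges in $H^1$. We apply Theorem \ref{thm.reg}(a) to $\Gamma_\eps(\ell_\eps)$ and use \eqref{overstress}. For a.e.\ $t\in I_\eps$, the left side of \eqref{terminal} is at most
\[
\eps|\dot z_\eps(t)|+C\int_{I_\eps}\big(1+|\dot z_\eps|+\eps|\dot z_\eps|^2+|\dot\ell_\eps|_*\big)\dd r.
\]
By the Cauchy--Schwarz inequality, the mean of this expression over $t\in I_\eps$ is $o(\sqrt\eps)$.
\end{proof}

The next example shows that the perturbations cannot be omitted, and that they cannot be made small in $W^{1,\infty}$ even for smooth data.

\begin{example}
Let $\cZ=\cV=\cX=\R^2$, $A=\bV=\mathrm{Id}$ and $\cR(v)=|v_1|+|v_2|$. Take $0\le\cF\in C_c^\infty(\R^2)$ with $\cF(z)=5-\frac12|z|^2$ on $Q:=[-2,2]^2$, so that $\D\cI=0$ on $Q$. Let $T=1$, $z_0=0$ and $\ell(t)=(t,t)$. Put $S=3$ and $\hat t(s)=\min\{s,1\}$. Let $\hat z$ rest at $0$ for $s\le1$ and then move with unit speed, first to $(1,0)$ and from there to $(1,1)$. Then $d=0$ and \eqref{pointwise} holds with $\hat\ell=\ell\circ\hat t$, so we have defined some $\gamma\in\cL(\ell)$.

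Suppose that $\Gamma_\eps(\ell+g_\eps)\to\gamma$ along a sequence $\eps\to0$, with $g_\eps(0)=0$ and $|\dot g_\eps|\le\frac12$. For small $\eps$ the viscous solution $z=(z_1,z_2)$ stays in $Q$. It therefore satisfies $\eps\dot z_i=(w_i)_+$, where $w_i(t)=t-1+g_{\eps,i}(t)$ and $\frac12\le\dot w_i\le\frac32$. There is a time $t_*$ with $z(t_*)=(1,0)+o(1)$. At some earlier time we must have $w_1>\max\{w_2,0\}$. Both $w_1$ and $3w_1-w_2$ are nondecreasing, so $\dot z_2\le3\dot z_1$ on $(t_*,1)$. This contradicts $z(1)-z(t_*)\to(0,1)$.
\end{example}

\begin{remark}
We do not know whether Theorem \ref{thm.main}(d) holds for $2<p<\infty$, or whether (c) holds for loads with a Cantor part.
\end{remark}

\section{Consequences for the solution set and for optimal control}\label{s.cons}

Compactness of $\cL(\ell)$ was shown in \cite[Proposition 5.3]{KZ21}. Theorem \ref{thm.main} adds the analogue of Kneser's theorem on ordinary differential equations, by the classical argument of joining two approximations.

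\begin{proposition}\label{prop.conn}
For every $\ell\in BV([0,T];\cV^*)$, the set $\cL(\ell)$ is nonempty and connected in $\fM$. In particular, there is either exactly one solution or a continuum of solutions.
\end{proposition}

\begin{proof}
The set is nonempty by Proposition \ref{prop.lim}. Suppose that it is not connected. As $\fM$ is a metric space, there are disjoint open sets $O_0,O_1\subset\fM$ that cover $\cL(\ell)$, and solutions $\gamma_i\in O_i$. Take recovery families $(g^i_\eps)$ for $\gamma_i$ as in Theorem \ref{thm.main}(b). By Lemma \ref{lem.cont}, the path
\[
[0,1]\ni\vartheta\mapsto\Gamma_\eps\big(\ell+(1-\vartheta)g^0_\eps+\vartheta g^1_\eps\big)
\]
is continuous. For small $\eps$ it starts in $O_0$ and ends in $O_1$, so it contains a point outside $O_0\cup O_1$. By Proposition \ref{prop.lim}, these points accumulate for $\eps\to0$ at an element of $\cL(\ell)\setminus(O_0\cup O_1)$. This is a contradiction.
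\end{proof}

We turn to optimal control. Let $\cU:=H^1((0,T);\cV^*)$ and $\alpha>0$, let $\Phi:\fM\to\R$ be continuous and bounded from below, and put
\[
J(\ell,\gamma):=\Phi(\gamma)+\tfrac\alpha2\|\ell\|_\cU^2.
\]
A typical choice is $\Phi(\gamma)=\|\hat z(S)-z_{\rm des}\|^2$. Fix tolerances $r_\eps\ge\sqrt\eps$ with $r_\eps\to0$. With $S$ and $d$ referring to $\gamma$, we consider
\begin{align}
&\min\{\,J(\ell,\gamma)\,;\ \ell\in\cU,\ \gamma\in\cL(\ell),\ d(0)=0,\ d(S)=0\,\},\tag{P}\label{P}\\
&\min\{\,J(\ell,\gamma)\,;\ \ell\in\cU,\ \gamma=\Gamma_\eps(\ell),\ d(0)=0,\ d(S)\le r_\eps\,\}.\tag{P$_\eps$}\label{Pe}
\end{align}
Problems of this type are studied in \cite{KT18,KMS}. The conditions on $d$ express local stability of the initial and the final state. Either of them may be dropped from both problems without any change in what follows.

\begin{theorem}\label{thm.oc}
Assume \eqref{ass.L}.
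\begin{enumerate}
\item[(a)] Both problems have minimizers, and the minimal value of \eqref{Pe} converges to that of \eqref{P} as $\eps\to0$. Every sequence of minimizers of \eqref{Pe} with $\eps=\eps_n\to0$ has a subsequence that converges strongly in $\cU\times\fM$ to a minimizer of \eqref{P}.
\item[(b)] Every strict local minimizer of \eqref{P} in $\cU\times\fM$ is the limit, as $\eps\to0$, of local minimizers of \eqref{Pe}.
\end{enumerate}
\end{theorem}

\begin{proof}
A weakly convergent sequence in $\cU$ is bounded in $BV([0,T];\cV^*)$ and, since $\cV^*\Subset\cZ^*$, converges uniformly in $\cZ^*$. If the associated tuples converge in $\fM$, then $\xi(0)$ and $\xi(S)$ converge in $\cZ^*$. Hence $d(0)$ and $d(S)$ are lower semicontinuous along such sequences, and so is $J$.

Proof of (a): The constant load $\D\cI(z_0)$ with the constant state $z_0$ is feasible for all problems. Lemma \ref{lem.cont} and the direct method give a minimizer $(\ell_\eps,\gamma_\eps)$ of \eqref{Pe}, and all minimizers are bounded in $\cU$ uniformly in $\eps$. Let $\eps_n\to0$. By Proposition \ref{prop.lim}, along a subsequence $\ell_{\eps_n}\rightharpoonup\ell$ in $\cU$ and $\gamma_{\eps_n}\to\gamma$, where $(\ell,\gamma)$ is feasible for \eqref{P}.

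Let $(\tilde\ell,\tilde\gamma)$ be any feasible pair for \eqref{P}. Take a recovery family from Theorem \ref{thm.main}(d) with $p=2$. By $g_\eps(0)=0$ and \eqref{terminal}, the pairs $(\tilde\ell+g_\eps,\Gamma_\eps(\tilde\ell+g_\eps))$ are feasible for \eqref{Pe} when $\eps$ is small. They converge strongly to $(\tilde\ell,\tilde\gamma)$. Therefore
\[
J(\ell,\gamma)\le\liminf_{n\to\infty}J(\ell_{\eps_n},\gamma_{\eps_n})\le\limsup_{n\to\infty}J(\ell_{\eps_n},\gamma_{\eps_n})\le J(\tilde\ell,\tilde\gamma).
\]
So $(\ell,\gamma)$ is a minimizer. The choice $(\tilde\ell,\tilde\gamma)=(\ell,\gamma)$ shows that the values converge. Then $\|\ell_{\eps_n}\|_\cU\to\|\ell\|_\cU$, and the loads converge strongly. As the sequence $(\eps_n)_n$ was arbitrary, (a) follows.

Proof of (b): Let $(\bar\ell,\bar\gamma)$ be the only minimizer of \eqref{P} in a product $B$ of closed balls around $\bar\ell$ and $\bar\gamma$. Add the constraint $(\ell,\gamma)\in B$ to \eqref{Pe}. It is preserved under the convergences used above. For small $\eps$ it is met by the recovery family of $\bar\gamma$, so the restricted problem has a minimizer. The argument for (a), with $(\tilde\ell,\tilde\gamma)=(\bar\ell,\bar\gamma)$, shows that these minimizers converge strongly to $(\bar\ell,\bar\gamma)$. They eventually lie in the interior of $B$ and are then local minimizers of \eqref{Pe}.
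\end{proof}

\appendix

\section{The dissipation potential}

The set $K$ is bounded, closed and convex in $\cV^*$, and $\partial\cR(v)=\{\zeta\in K\,;\,\la\zeta,v\ra=\cR(v)\}$. The sublevels of $\dist(\cdot,K)$ are weakly compact in $\cV^*$, so this function is weakly lower semicontinuous on $\cZ^*$. For $\xi\in\cV^*$ and $v\in\cV$,
\begin{equation}\label{contact}
\la\xi,v\ra\le\cR(v)+\dist(\xi,K)\,|v|.
\end{equation}
This follows by writing $\xi=\zeta+(\xi-\zeta)$, where $\zeta$ is the projection of $\xi$ onto $K$. Equality forces $\zeta\in\partial\cR(v)$ and, if $v\neq0$, also $\xi-\zeta=\dist(\xi,K)\,\bV v/|v|$.

Conversely, let $\xi\in\partial\cR(v)+\lambda\bV v$ with $\lambda\ge0$. Then $\dist(\xi,K)\le\lambda|v|$ and $\la\xi,v\ra=\cR(v)+\lambda|v|^2$. Together with \eqref{contact} this gives $\dist(\xi,K)=\lambda|v|$.

\section{Absolutely continuous functions and Stieltjes integrals}\label{app.BV}

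If $z:[a,b]\to\cX$ is Lipschitz, the limit $\cR[z'](s):=\lim_{h\searrow0}\cR((z(s+h)-z(s))/h)$ exists a.e., and $\cR(z(b)-z(a))\le\int_a^b\cR[z']\dd s$; see \cite[Appendix C]{KZ21}.

For $f\in BV([a,b];\cV^*)$ and $u\in C([a,b];\cV)$, the Riemann--Stieltjes integral $\int_a^b\la f,\mathrm du\ra$ exists and agrees with the Kurzweil integral used in \cite{KZ21}. It equals $\int_a^b\la f,u'\ra\dd s$ if $u\in W^{1,1}((a,b);\cV)$. It does not change when a constant is added to $u$, and integration by parts gives
\begin{equation}\label{stieltjes}
\Big|\int_a^b\la f,\mathrm du\ra\Big|\le\big(|f(a)|_*+|f(b)|_*+\Var(f,[a,b])\big)\sup_{[a,b]}|u|.
\end{equation}

We have also used two standard facts on changes of variables. An absolutely continuous real function with a.e.\ positive derivative has an absolutely continuous inverse. If $u$ is of class $W^{1,1}$ and $\sigma$ is monotone and absolutely continuous, then $u\circ\sigma$ is of class $W^{1,1}$ and the chain rule holds.

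\begin{lemma}\label{lem.ac}
Let $z\in C([a,b];\cV)$.
\begin{enumerate}
\item[(a)] Let $O\subset(a,b)$ be open with countable complement. If $z\in W^{1,1}_{\rm loc}(O;\cV)$ and $|z'|\le L$ a.e., then $z$ is $L$-Lipschitz in $\cV$ on $[a,b]$.
\item[(b)] If $z$ has bounded variation in $\cZ$ and is Lipschitz in $\cX$, then $z\in W^{1,1}((a,b);\cZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $|\zeta|_*\le1$. The Dini derivatives of the continuous function $\la\zeta,z(\cdot)\ra$ lie in $[-L,L]$ outside a countable set. Such a function is $L$-Lipschitz.

(b) The one-sided limits of $z$ exist in $\cZ$, so continuity in $\cV$ implies continuity in $\cZ$. The derivative of $z$ is a $\cZ$-valued measure $\mu$ of finite variation. Let $E$ be a Borel set of Lebesgue measure zero. For each $\zeta\in\cX^*$ the function $\la\zeta,z(\cdot)\ra$ is Lipschitz, and hence $\la\zeta,\mu(E)\ra=0$. Since $\cZ\subset\cX$, we get $\mu(E)=0$. The Radon--Nikodym theorem in the Hilbert space $\cZ$ completes the proof.
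\end{proof}

\begin{lemma}\label{lem.comp}
Let $\phi_n:[0,T]\to[0,T]$ be Lipschitz with $\phi_n(0)=0$, $0\le\dot\phi_n\le2$ and $\dot\phi_n\to1$ in $L^1(0,T)$. Then $f\circ\phi_n\to f$ in $W^{1,p}((0,T);\cV^*)$ for every $f$ in this space, $1\le p<\infty$.
\end{lemma}

\begin{proof}
The maps $\phi_n$ tend uniformly to the identity. The linear operators $w\mapsto(w\circ\phi_n)\dot\phi_n$ have norm at most $2$ on $L^p((0,T);\cV^*)$. For continuous $w$ the images converge to $w$ in $L^p$, and by density this holds for all $w$. Take $w=\dot f$.
\end{proof}

\end{document}
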